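# A short proof of the first-order spin-wave upper bound for the quantum Heisenberg ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedikter proved an upper bound on the free energy of the spin-$S$ Heisenberg ferromagnet in two and three dimensions that includes the $1/S$ interaction correction to spin-wave theory. We give a short, elementary proof. We map the free Bose gas isometrically into the spin space tensored with auxiliary oscillators, which absorb the excess bosons. The problem then reduces to an inequality on a single bond. The resulting bound has explicit constants and holds for all $S\ge\frac12$ and $\beta S\ge1$.

## 1. Introduction

For $S\in\{\frac12,1,\frac32,\dots\}$ and a cube $\Lambda\subset\mathbb Z^d$, let

$$
H_\Lambda=\sum_{\langle x,y\rangle\subset\Lambda}\big(S^2-\mathbf S_x\cdot\mathbf S_y\big),
\qquad
f(S,\beta)=-\lim_{|\Lambda|\to\infty}\frac{\log\operatorname{tr}e^{-\beta H_\Lambda}}{\beta|\Lambda|}.
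$$

The sum is over unordered nearest-neighbour pairs, and $H_\Lambda$ acts on $\mathcal H=\bigotimes_{x\in\Lambda}\mathbb C^{2S+1}$. Throughout we write

$$
b=\beta S,\qquad m=2S,\qquad \varepsilon(k)=\sum_{j=1}^d2(1-\cos k_j),\qquad \int=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}.
$$

**Theorem.** *Let $d\in\{2,3\}$, $S\ge\frac12$ and $b\ge1$. Then*

$$
\frac{f(S,\beta)}S\le\frac1b\int\log\big(1-e^{-b\varepsilon}\big)-\frac1{4dS}\Big(\int\frac{\varepsilon}{e^{b\varepsilon}-1}\Big)^2+\frac{r_d}{S^2},
\tag{1}
$$

*where $r_3=3\,b^{-3}$ and $r_2=16\,b^{-2}\log^3(2S+2)$.*

### Previous results

The first term in (1) is the free energy of non-interacting magnons. Interaction corrections were computed formally by Dyson [4] and Oguchi [9]. Correggi and Giuliani [2] proved that the first term is the limit of $f/S$ as $S\to\infty$ at fixed $b$, for $d=3$.

Benedikter [1] proved (1) for $b$ fixed and sufficiently large and $S\to\infty$, with

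$$
r_3\le Cb^{-3},\qquad r_2\le Cb^{-2}(\log Sb)^3 .
$$

To my knowledge his is the only earlier proof. Since $\log(2S+2)\le3\log(Sb)$ for $S\ge2$ and $b\ge1$, the Theorem contains his result in full.

At fixed $S$ and low temperature, the leading term of $f$ was established by Correggi, Giuliani and Seiringer [3] for $d=3$. Napiórkowski and Seiringer [8] treated $d=1$ and the upper bound for $d=2$. Klippel [6, 7] proved the lower bound for $d=2$ and extended the result to long-range couplings. These results do not give the second term in (1).

### What is new

The upper bounds in [1, 3, 7, 8] use a trial state proportional to $P\Gamma P$. Here $\Gamma$ is a free Bose gas and $P$ is a cutoff that removes every configuration with more than $2S$ bosons at some site. The normalization $\operatorname{tr}P\Gamma P$ is close to one only if the volume is not too large. For this reason the proof in [1] has to

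- localize into Dirichlet boxes and optimize their size;
- remove $P$ separately from the energy, the entropy and the normalization;
- evaluate the interaction by quartic trigonometric sums in the Dirichlet eigenbasis;
- estimate the resulting finite-size errors.

None of these steps occurs below. We keep every configuration and move the excess bosons at each site into an auxiliary oscillator. This map is a product of one-site isometries, so it preserves normalization, entropy and translation invariance exactly, in any volume. The same argument removes the hypotheses that $S$ and $b$ be large, and gives explicit constants.

The boson representation is that of Holstein and Primakoff [5]. The use of a free magnon gas in the variational principle follows [1, 2, 3], and the treatment of the square roots in Step 2 adapts the remainder estimate in [1]. Auxiliary bosons were used in a formal derivation of Dyson's expansion by Zittartz [11]. Bounding the entropy of a truncated tail by that of a thermal oscillator is familiar in quantum information theory; see for example [10].

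No result from these papers is assumed. We use only two textbook facts.

**Gibbs' variational principle.** If $K\ge0$, $\operatorname{tr}e^{-K}<\infty$, and $\Gamma$ is a density matrix with $\operatorname{tr}K\Gamma<\infty$, then

$$
-\log\operatorname{tr}e^{-K}\le\operatorname{tr}K\Gamma+\operatorname{tr}\Gamma\log\Gamma .
$$

**Wick's rule.** In the Gibbs state of a free Bose gas,

$$
\langle a^*_{x_1}\cdots a^*_{x_j}a_{y_1}\cdots a_{y_j}\rangle=\sum_{\pi\in\mathfrak S_j}\prod_{i=1}^j\langle a^*_{x_i}a_{y_{\pi(i)}}\rangle .
$$

## 2. The basic inequality

For $\mu\ge0$ put $\nu_\mu=(e^{b\varepsilon+\mu}-1)^{-1}$ and

$$
F_\mu=\int\log\big(1-e^{-b\varepsilon-\mu}\big),\qquad E_\mu=\int\varepsilon\,\nu_\mu,\qquad\rho_\mu=\int\nu_\mu .
$$

Let $g(t)=\log(1+t)+t\log(1+1/t)$, the entropy of a thermal oscillator with mean occupation $t$.

**Proposition.** *For all $d\ge1$, $S\ge\frac12$ and $b,\mu>0$,*

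$$
\frac{f(S,\beta)}S\le\frac{F_\mu}b-\frac{E_\mu^2}{4dS}+\frac{3d\,\rho^2(1+6\rho)}{S^2}+\frac{g(\kappa)}b,
\tag{2}
$$

*where $\rho=\rho_\mu$, $\theta=\rho/(1+\rho)$ and $\kappa=\theta^{m+1}/(1-\theta)$.*

**Proof.** We work on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L\ge3$. The periodic bonds change the Hamiltonian by $O(L^{d-1})$ in norm, so they do not affect $f$.

Let $\mathcal F=\bigotimes_{x\in\Lambda}\ell^2(\mathbb N_0)$ be the bosonic Fock space, with the usual operators $a_x$, $a_x^*$, $n_x=a_x^*a_x$ and $\mathcal N=\sum_xn_x$.

**Step 1: the isometry.** In the standard basis $|0\rangle,\dots,|m\rangle$ of $\mathbb C^{m+1}$,

$$
S^3|n\rangle=(n-S)|n\rangle,\qquad S^-|n\rangle=\sqrt{n(m-n+1)}\,|n-1\rangle,\qquad S^+=(S^-)^* .
$$

Define

$$
J:\ell^2(\mathbb N_0)\to\mathbb C^{m+1}\otimes\ell^2(\mathbb N_0),\qquad
J|n\rangle=|\min(n,m)\rangle\otimes|(n-m)_+\rangle .
$$

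This is an isometry, because it maps distinct basis vectors to distinct basis vectors. With the multiplication operators $\bar n=\min(n,m)$ and $u=\sqrt{(1-n/m)_+}$, we have

$$
J^*(S^3\otimes1)J=\bar n-S,\qquad J^*(S^-\otimes1)J=\sqrt m\;u\,a .
\tag{3}
$$

The first identity is clear, and so is the second on $|n\rangle$ with $n\le m$. For $n>m$, both sides of the second identity annihilate $|n\rangle$: the vector $|m-1\rangle\otimes|n-m\rangle$ is orthogonal to the range of $J$, and $u|n-1\rangle=0$.

Let $V=\bigotimes_xJ:\mathcal F\to\mathcal H\otimes\mathcal F$. Recall that $\mathbf S_x\cdot\mathbf S_y=S^3_xS^3_y+\frac12(S^+_xS^-_y+S^+_yS^-_x)$. Since $V$ is a tensor product, (3) gives, for each bond,

$$
h_{xy}:=\frac1S\,V^*\big((S^2-\mathbf S_x\cdot\mathbf S_y)\otimes1\big)V
=\bar n_x+\bar n_y-\frac2m\bar n_x\bar n_y-\big(a_x^*u_xu_ya_y+\text{h.c.}\big).
\tag{4}
$$

**Step 2: one bond.** Put $N=n_x+n_y$ and $R=N(N-1)^2/m^2$. We claim that

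$$
h_{xy}\le N-\frac2mn_xn_y-\Big(a_x^*\Big(1-\frac N{2m}\Big)a_y+\text{h.c.}\Big)+\frac32R .
\tag{5}
$$

Both sides commute with $\mathcal N$, so this is an inequality between finite matrices on each eigenspace of $\mathcal N$.

The diagonal part of (4) satisfies

$$
\bar n_x+\bar n_y-\frac2m\bar n_x\bar n_y\le N-\frac2mn_xn_y+R .
\tag{6}
$$

Indeed, if $N\le m$, then $\bar n_x=n_x$ and $\bar n_y=n_y$. If $N\ge m+1$, then the left side is at most $N$, and $2n_xn_y\le N(N-1)\le mR$.

For the hopping part, put $\sigma=N/m$ and $W=u_xu_y-(1-\sigma/2)$. Then $|W|\le\sigma^2/2$. For $\sigma\le1$ this follows from

$$
1-\frac\sigma2-\frac{\sigma^2}2\le\sqrt{1-\sigma}\le u_xu_y\le\frac{u_x^2+u_y^2}2=1-\frac\sigma2 .
$$

For $\sigma>1$, the bounds $0\le u_xu_y\le1$ give $|W|\le\sigma/2\le\sigma^2/2$. By the Cauchy–Schwarz inequality,

$$
-\big(a_x^*Wa_y+\text{h.c.}\big)\le a_x^*|W|a_x+a_y^*|W|a_y\le\frac{a_x^*N^2a_x+a_y^*N^2a_y}{2m^2}=\frac R2 .
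$$

Together with (6), this proves (5).

**Step 3: expectations.** Let $\Gamma$ be the density matrix on $\mathcal F$ proportional to

$$
\exp\Big(-\sum_k(b\varepsilon(k)+\mu)\,\hat a_k^*\hat a_k\Big),\qquad
\hat a_k=|\Lambda|^{-1/2}\sum_xe^{-ik\cdot x}a_x,\quad k\in\tfrac{2\pi}L\Lambda .
$$

Write $\langle\cdot\rangle$ for its expectation. All moments of $\mathcal N$ are finite because $\mu>0$. For the rest of this proof, $F,E,\rho$ denote $F_\mu,E_\mu,\rho_\mu$ with $\int$ replaced by $|\Lambda|^{-1}\sum_k$, and $\theta,\kappa$ are defined from this $\rho$. Then

$$
\operatorname{tr}\Gamma\log\Gamma=|\Lambda|(F-bE-\mu\rho)\le|\Lambda|(F-bE).
\tag{7}
$$

The two-point function is $\langle a_x^*a_y\rangle=|\Lambda|^{-1}\sum_k\nu_\mu(k)\cos(k\cdot(x-y))$. It equals $\rho$ for $x=y$. By cubic symmetry it has the same value $\tau$ on every bond, with

$$
|\tau|\le\rho,\qquad \rho-\tau=\frac E{2d}.
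$$

Wick's rule gives

$$
\langle n_xn_y\rangle=\rho^2+\tau^2,\qquad
\langle a_x^*Na_y\rangle=\langle a_x^*a_x^*a_xa_y\rangle+\langle a_x^*a_y^*a_ya_y\rangle=4\rho\tau .
$$

The operator $N(N-1)\cdots(N-j+1)$ is the sum of the $2^j$ monomials $a^*_{z_1}\cdots a^*_{z_j}a_{z_1}\cdots a_{z_j}$ with $z_i\in\{x,y\}$. By Wick's rule, each has expectation at most $j!\,\rho^j$. Hence

$$
m^2\langle R\rangle=\langle N(N-1)\rangle+\langle N(N-1)(N-2)\rangle\le8\rho^2+48\rho^3 .
$$

Taking the expectation of (5), we obtain

$$
\langle h_{xy}\rangle\le2(\rho-\tau)-\frac2m(\rho-\tau)^2+\frac32\langle R\rangle
\le\frac Ed-\frac{E^2}{4d^2S}+\frac{3\rho^2(1+6\rho)}{S^2}.
\tag{8}
$$

We also need the mean number of excess bosons. By Wick's rule, $\big\langle\binom{n_x}j\big\rangle=\rho^j$, so $\langle(1+t)^{n_x}\rangle=(1-\rho t)^{-1}$ for $0\le t<1/\rho$. This is the generating function of the geometric law $\mathbb P(n_x\ge j)=\theta^j$. Therefore

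$$
\langle(n_x-m)_+\rangle=\sum_{j>m}\theta^j=\kappa .
\tag{9}
$$

**Step 4: the variational principle.** On $\mathcal H\otimes\mathcal F$, take

$$
K=\beta H_\Lambda\otimes1+\lambda\,(1\otimes\mathcal N),\qquad\lambda=\log(1+1/\kappa).
$$

Then

$$
\operatorname{tr}e^{-K}=(1+\kappa)^{|\Lambda|}\operatorname{tr}e^{-\beta H_\Lambda},\qquad
V^*KV=b\sum_{\langle x,y\rangle}h_{xy}+\lambda\sum_x(n_x-m)_+ .
$$

Since $V$ is an isometry, $V\Gamma V^*$ is a density matrix with the same entropy as $\Gamma$. We use it as the trial state for $K$. There are $d|\Lambda|$ bonds, so (7), (8) and (9) give

$$
-\frac{\log\operatorname{tr}e^{-\beta H_\Lambda}}{|\Lambda|}
\le F-bE+b\Big(E-\frac{E^2}{4dS}+\frac{3d\rho^2(1+6\rho)}{S^2}\Big)+\lambda\kappa+\log(1+\kappa).
$$

The terms $\pm bE$ cancel, and the last two terms sum to $g(\kappa)$. Divide by $b$ and let $L\to\infty$. The quantities $F,E,\rho$ are Riemann sums of continuous functions, so they converge to $F_\mu,E_\mu,\rho_\mu$. This proves (2). ∎

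## 3. Proof of the Theorem

It remains to choose $\mu$ and estimate the explicit quantities in (2).

Since $g(0+)=0$ and $g'(t)=\log(1+1/t)\le3\log(1+t^{-1/3})\le3t^{-1/3}$, we have

$$
g(t)\le\tfrac92\,t^{2/3}.
\tag{10}
$$

The binomial theorem gives $\binom{m+2}3\theta^{m-1}(1-\theta)^3\le1$. Also $\binom{m+2}3\ge S^3$ and $\rho+\rho^2=\theta/(1-\theta)^2$. Thus

$$
\kappa=(\rho+\rho^2)^2\,\theta^{m-1}(1-\theta)^3\le(\rho+\rho^2)^2S^{-3}.
$$

So (2) implies, for every $\mu>0$,

$$
\frac{f(S,\beta)}S\le G(\mu)+\frac{\Phi(\rho_\mu)}{S^2},
\tag{11}
$$

where

$$
G(\mu)=\frac{F_\mu}b-\frac{E_\mu^2}{4dS},\qquad
\Phi(\rho)=3d\rho^2(1+6\rho)+\frac9{2b}(\rho+\rho^2)^{4/3}.
$$

The two main terms in (1) are $G(0)$, and $G(\mu)\to G(0)$ as $\mu\downarrow0$ by monotone convergence.

From $\varepsilon(k)\ge4|k|^2/\pi^2$ we get $\int e^{-t\varepsilon}\le\big(\frac{\pi}{16t}\big)^{d/2}\le(5t)^{-d/2}$. Expanding $\nu_\mu$ as a geometric series gives

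$$
\rho_\mu\le(5b)^{-d/2}\sum_{j\ge1}j^{-d/2}e^{-j\mu}.
\tag{12}
$$

**The case $d=3$.** By (12), $\rho_\mu\le\zeta(\frac32)(5b)^{-3/2}\le\frac14b^{-3/2}$. Since $b\ge1$,

$$
\Phi(\rho_\mu)\le\Big(\frac9{16}\cdot\frac52+\frac92\Big(\frac5{16}\Big)^{4/3}\Big)b^{-3}\le3b^{-3}.
$$

Letting $\mu\downarrow0$ in (11) proves (1).

**The case $d=2$.** Now (12) gives

$$
\rho_\mu\le\frac1{5b}\log\frac1{1-e^{-\mu}}\le\frac{\log(1+1/\mu)}{5b}=\frac{g'(\mu)}{5b}.
\tag{13}
$$

We have $\varepsilon\le8$ and $\varepsilon\nu_\mu\le1/b$, and in particular $E_\mu\le1/b$. Hence, for $\mu>0$,

$$
G'(\mu)=\frac{\rho_\mu}b+\frac{E_\mu}{4S}\int\varepsilon\,\nu_\mu(1+\nu_\mu)
\le\frac{\rho_\mu}b\Big(1+\frac{8+1/b}{4S}\Big)\le\frac{6\,g'(\mu)}{5b^2}.
$$

Choose $\mu=(2S)^{-3}$. Integrating the last bound and using (10), we find

$$
G(\mu)-G(0)\le\frac{6\,g(\mu)}{5b^2}\le\frac{27}{20\,b^2S^2}.
$$

Put $\ell=\log(2S+2)>1$. By (13), $\rho_\mu\le3\ell/(5b)$. It follows that $1+6\rho_\mu\le\frac{23}5\ell$ and $\rho_\mu+\rho_\mu^2\le\ell^2/b$, so

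$$
\Phi(\rho_\mu)\le\big(10+\tfrac92\big)\,\ell^3b^{-2}.
$$

Since $10+\frac92+\frac{27}{20}<16$, inequality (11) proves (1). ∎

## 4. Remarks

1. **Fixed spin.** The Theorem also applies as $\beta\to\infty$ at fixed $S$. For $d=3$, drop the negative second term in (1) and use $\varepsilon(k)\le|k|^2$ in the first. This gives, uniformly in $S$,
$$
f(S,\beta)\le-\frac{\zeta(5/2)}{8\pi^{3/2}}\,S^{-3/2}\beta^{-5/2}\Big(1-O\big((\beta S)^{-1/2}\big)\Big).
$$
This is the sharp upper bound of [3, Proposition 4.1], where the relative error is $O((\beta S)^{-3/8})$.

2. **Small $b$.** A remark in [1] considers $b=S^{-\alpha}$ with $0\le\alpha<1$, and states a remainder $O(S^{3\alpha-2})$ for $d=3$. This also follows from (2) with $\mu\downarrow0$. Indeed, $\rho\le b^{-1}\int\varepsilon^{-1}=O(S^\alpha)$, so $\kappa\le\rho\,e^{-2S/(1+\rho)}$ decays faster than any power of $S$.

3. **Scope.** Two problems are left open in [1]: a matching lower bound at order $1/S$, and a remainder with Dyson's temperature dependence $b^{-5}$ for $d=3$. Neither is addressed here.
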